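\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\bf\large On the existence and instability of peaked solitary waves\\ of the generalized Degasperis--Procesi equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} {\em We study the equation $u_t+2\omega u_x-u_{xxt}+\alpha uu_x=\beta u_xu_{xx}+uu_{xxx}$. For all real $\alpha,\beta,\omega$ we give a necessary and sufficient condition for the existence of a peaked solitary wave of a given nonzero speed. Our main result concerns the Degasperis--Procesi type $\beta=3$ and the Camassa--Holm type $\beta=2$. In both cases every peaked solitary wave is nonlinearly orbitally unstable in the energy norm when $\omega\neq0$, however small $\omega$ is. This holds for global weak solutions, which may undergo wave breaking, and it contrasts with the known stability theorems for $\omega=0$. In particular, the Fornberg--Whitham wave of greatest height is orbitally unstable in $L^2$.}

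\medskip
\noindent{\bf PACS Number}: 47.35.Bb

\noindent{\bf Key Words} Peaked solitary waves, orbital instability, weak solutions, Degasperis--Procesi equation, Fornberg--Whitham equation

\section{Introduction}

The wave seen by Russell in 1834 had a rounded crest, and so do the solitary waves of the classical long-wave models. A corner can appear when the dispersion is nonlinear, as in
\begin{equation}
u_t+2\omega u_x-u_{xxt}+\alpha uu_x=\beta u_xu_{xx}+uu_{xxx}. \label{eq}
\end{equation}
The choices $(\alpha,\beta)=(3,2)$ and $(4,3)$ give the Camassa--Holm (CH) equation \cite{CH} and the Degasperis--Procesi (DP) equation \cite{DP}. For $\omega=0$ both have the peakons $c\,e^{-|x-ct|}$. The choice $(\alpha,\beta,\omega)=(1,3,\frac12)$ gives the older Fornberg--Whitham (FW) equation \cite{FW}, whose smooth solitary waves end in a wave of greatest height,
\begin{equation}
u=\tfrac43\exp\left(-\tfrac12\left|x-\tfrac43t\right|\right). \label{fw}
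\end{equation}

Liao \cite{Liao} computed peaked profiles of (\ref{eq}) with $\omega\ne0$ by the homotopy analysis method. He proposed that such waves exist for arbitrary $\alpha$ and $\beta$, and left open whether they are weak solutions and whether they have physical meaning. The weak travelling waves of the CH and DP equations were classified by Lenells \cite{Len}. Exponential peakons with $\omega\ne0$ were found by Liu and Qian \cite{LQ} for $\beta=2$, and by Noyola Rodriguez and Omel'yanov \cite{NO} for $\alpha>0$, $\beta>1$, $\omega>0$.

The stability theorems for the exponential peakons concern $\omega=0$. Constantin and Strauss \cite{CS} proved that the CH peakon is orbitally stable in $H^1$, and Gao, Liu and Wong \cite{GLW} extended this past wave breaking. Under a sign condition on $u-u_{xx}$, Lin and Liu \cite{LL} proved stability of the DP peakon, and Chen and Qiao \cite{CQ} recently treated all $\alpha=\beta+1$ with $\beta>1$. The known instability results concern the slope of the perturbation \cite{NP} or the linearized equation \cite{LP}, and they are compatible with orbital stability. For $\omega\neq0$, Lopes \cite{Lop} studied stable sets of constrained minimizers when $\beta=2$. Deng, Lafortune and Liu \cite{DLL} proved orbital stability for part of the smooth FW family. To our knowledge, the orbital stability of the exponential peakons with $\omega\ne0$, including (\ref{fw}), has remained open.

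In this article we first determine exactly when (\ref{eq}) has a peaked solitary wave (Theorem~\ref{T1}). This step is elementary and extends the criteria above to all real parameters. We then prove that, for $\beta=3$ and $\beta=2$, all of these waves are orbitally unstable if $\omega\neq0$ (Theorems~\ref{T2} and~\ref{T3}). An arbitrarily small smooth perturbation changes the wave profile itself by a fixed amount.

\section{Peaked solitary waves of Eq.~(\ref{eq})}

A weak solution of (\ref{eq}) is a distributional solution of
\[
(1-\partial_x^2)u_t+\partial_x\left[2\omega u+\tfrac\alpha2u^2+\tfrac{3-\beta}2u_x^2-\tfrac12(u^2)_{xx}\right]=0 .
\]
By a {\em peaked solitary wave} we mean a weak solution $u=c\,w(\xi)$, with $\xi=x-ct$, $c\neq0$ and $w\in H^1(\R)\cap W^{1,\infty}(\R)$, that has a corner. A corner is a point where the two one-sided derivatives exist and differ. No symmetry or monotonicity is assumed. Put $\gamma=1-2\omega/c$.

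\begin{theorem}\label{T1}
Equation (\ref{eq}) has a peaked solitary wave of speed $c$ if and only if
\begin{itemize}
\item[(i)] $\beta\ge1$ and $\alpha=(\beta+1)\gamma>0$, or
\item[(ii)] $\beta<1$, $\gamma\ge0$ and $\alpha<2\gamma$.
\end{itemize}
Every corner lies at the height $u=c$. If $\beta>1$, the wave is a translate of $c\exp(-\sqrt\gamma\,|x-ct|)$.
\end{theorem}

\begin{proof}
Integrate the equation once. The constant vanishes because $w\in H^1$, so
\begin{equation}
\tfrac12\left((1-w)^2\right)''=\tfrac{3-\beta}2w'^2-\gamma w+\tfrac\alpha2w^2 . \label{prof}
\end{equation}
Hence $w$ is smooth on $\{w\ne1\}$, and $w=1$ at every corner. On each component of $\{w\neq1\}$,
\begin{equation}
\left(|1-w|^{\beta-1}w'^2\right)'=\frac{|1-w|^{\beta-1}}{1-w}\,(2\gamma w-\alpha w^2)\,w' . \label{first}
\end{equation}
On the component that extends to $+\infty$, the function $w$ takes every value in $(0,1)$. Since $w\in H^1$, we get $w'^2=\Phi(w)$ there, where
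\begin{align}
\Phi(w)&=(1-w)^{1-\beta}\int_0^w(1-s)^{\beta-2}(2\gamma s-\alpha s^2)\,ds\nonumber\\
&=\gamma w^2+\left[(\beta+1)\gamma-\alpha\right](1-w)^{1-\beta}\int_0^ws^2(1-s)^{\beta-2}ds . \label{Phi}
\end{align}
Thus $\Phi$ is bounded, nonnegative and not identically zero on $(0,1)$. Its behaviour at $0$ gives $\gamma\geq0$.

If $\beta\ge1$, the factor multiplying the square bracket in (\ref{Phi}) tends to infinity as $w\to1$. So the bracket vanishes, and (i) follows. If $\beta<1$, integration of (\ref{first}) shows that $w'^2\to(2\gamma-\alpha)/(1-\beta)$ at every finite endpoint of a component. At a corner one of the one-sided derivatives is nonzero. The corner is then such an endpoint, with a positive limit. This gives (ii).

Conversely, under (i) or (ii) the function $\Phi$ extends to a positive continuous function on $(0,1]$, and $C^{-1}w^3\le\Phi(w)\le Cw^2$. The relation $|\xi|=\int_w^1\Phi(s)^{-1/2}ds$ defines $w\in H^1\cap W^{1,\infty}$ with a corner at $0$. It solves (\ref{prof}) for $\xi\ne0$. It also solves (\ref{prof}) across $0$, because $(1-w)w'$ is continuous there.

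Finally let $\beta>1$. By (i) and (\ref{first}), $|1-w|^{\beta-1}(w'^2-\gamma w^2)$ is constant on each component. It tends to zero at a finite endpoint. So $w$ is a strictly monotone exponential on each component, and no component is bounded. If $w\equiv1$ on an interval, (\ref{prof}) gives $\alpha=2\gamma$, contrary to (i). Hence $\{w=1\}$ is a single point.
\end{proof}

Let us apply this to the three cases considered in \cite{Liao}. The DP equation has no peaked solitary wave when $\omega\ne0$. The family $\alpha=\beta+1$ with $\omega\ne0$ has one if and only if $\beta<1$. The general equation with $\beta\geq1$ and $\omega\neq0$ has one if and only if $0<\alpha\ne\beta+1$, and then the speed must be
\[
c=\frac{2\omega(\beta+1)}{\beta+1-\alpha}.
\]

The profiles in \cite{Liao} have a corner at a height $w(0)=A\ne1$, with $w'(0_+)^2=\Phi(A)$. For example, the DP equation with $\gamma=1/2$ and $A=1/10$ gives $w'(0_+)=-\sqrt{103/24300}=-0.065105\ldots$, which is the value in Table~1 of \cite{Liao}. Such a profile solves the equation on each half-line. However, it leaves a Dirac mass of strength $-2(1-A)w'(0_+)$ on the left of (\ref{prof}), so it is not a weak solution.

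\section{Instability of the peaked solitary waves in the case of $\omega\neq0$}

Can the peaked waves that do exist survive a small disturbance? Let $\beta\in\{2,3\}$ and consider the wave of Theorem~\ref{T1}. Put $\nu=\gamma^{-1/2}$, so that $\omega\neq0$ means $\nu\neq1$. We take $u/c$, $\sqrt\gamma\,\sgn(c)(x-ct)$ and $\sqrt\gamma\,|c|\,t$ as new variables and call them $u,x,t$ again. Then (\ref{eq}) becomes
\begin{equation}
u_t+\left(\tfrac12u^2-u\right)_x+P_x=0,\qquad
P=K_\nu\left[(\nu^2-1)u+\tfrac{\beta+1-\nu^2}2u^2+\tfrac{3-\beta}2u_x^2\right], \label{sc}
\end{equation}
where $K_r=(r^2-\partial_x^2)^{-1}$ is convolution with $e^{-r|x|}/(2r)$. The wave becomes the steady state $\varphi(x)=e^{-|x|}$. The FW equation corresponds to $\beta=3$, $\nu=2$.

Solutions may break in finite time, so we work with global weak solutions. For $\beta=3$ we use the unique {\em entropy solution}, which may contain shocks. For $\beta=2$ we allow any {\em admissible solution}, meaning an $H^1$ weak solution that does not create energy. Both notions are defined in the Appendix, where the technical facts about them are collected. We write $\|\cdot\|_r$ for the $L^r(\R)$ norm.

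\begin{theorem}\label{T2}
Let $\beta=3$ and $\omega\ne0$. There are $y\in C_c^\infty(\R)$ and $\varepsilon,C>0$ with the following property. For every sufficiently small $\delta>0$, the entropy solution of (\ref{sc}) with $u(0)=\varphi+\delta y$ satisfies, at some time $t_\delta\le C\log(1/\delta)$,
\[
\inf_{x_0\in\R}\|u(t_\delta)-\varphi(\cdot-x_0)\|_r\ge\varepsilon\qquad\text{for all }1\le r\le\infty .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $\beta=2$ and $\omega\ne0$. There are $\psi\in C_c^\infty(\R)$ and $\varepsilon>0$ with the following property. For every sufficiently small $\delta>0$, every admissible solution of (\ref{sc}) with $u(0)=\varphi-\delta\psi$ satisfies $\sup_xu(t,x)\le1-\varepsilon$ at some time $t$. At that time its distance from every translate of $\varphi$ is at least $\varepsilon$, both in $L^\infty$ and in $H^1$.
\end{theorem}

The proofs use several known tools. The identities (\ref{sq3}) and (\ref{sq2}) below are forms of those of Lin and Liu \cite{LL} and of Constantin and Strauss \cite{CS}. The functional $I$ is of the type used in \cite{GSS,BSS}, and we remove the mean of a test function by a wide bump as in \cite{Lin}. The use of two norms in Section~\ref{S3} is in the spirit of \cite{BGS}. The invariant set in Section~\ref{S2} is a potential well in the sense of \cite{PS}. The new points are the unstable direction of Lemma~\ref{L1} and the control of shocks near the crest.

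\subsection{An unstable direction}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product, and put
\[
a=1-\varphi,\qquad (g_1,g_2)_\nu=\int(\nu^2g_1g_2+g_1'g_2')\,dx .
\]
For $g\in H^1$, integration by parts gives
\begin{equation}
(\varphi,g)_\nu=2g(0)+(\nu^2-1)\langle\varphi,g\rangle . \label{pair}
\end{equation}
Define
\[
\Gamma g=g'+\sgn(x)\,g\quad(\beta=2),\qquad \Gamma g=g''+3\sgn(x)\,g'+2g\quad(\beta=3).
\]

\begin{lemma}\label{L1}
If $\nu\ne1$, there is an even $\psi\in C_c^\infty(\R)$ with
\[
\psi(0)=1,\qquad(\varphi,\psi)_\nu=0,\qquad\int\psi\,dx=0,\qquad\|\sqrt a\,\Gamma\psi\|_2\le1 .
\]
\end{lemma}

\begin{proof}
Let $Jg=(g(0),\langle\varphi,g\rangle,\int g)$. By (\ref{pair}), the first three conditions say that $J\psi=(1,-2/(\nu^2-1),0)$. It suffices to find three sequences of even $C_c^\infty$ functions $g_n$ such that $\|\sqrt a\,\Gamma g_n\|_2\to0$ and the limits of $Jg_n$ form a basis of $\R^3$. For large $n$, a linear combination with bounded coefficients then has all four properties.

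Fix an even $\rho\in C_c^\infty(-2,2)$ with $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$. Put $\zeta_n(x)=1-\rho(n^{-1}\log|x|)$ for $0<|x|<1$, with $\zeta_n(0)=1$ and $\zeta_n=0$ for $|x|\geq1$. Then $\zeta_n=1$ for $|x|\le e^{-2n}$, $\zeta_n=0$ for $|x|\ge e^{-n}$, and $|x\zeta_n'|+|x^2\zeta_n''|\le C/n$. Since $a\le|x|$,
\begin{equation}
\int a\left(\zeta_n^2+\zeta_n'^2+x^2\zeta_n''^2\right)dx\le C/n . \label{log}
\end{equation}

The first sequence is $n^{-1}\rho(x/n)$. It tends to $0$ in $H^2$, and $J$ tends to $(0,0,\int\rho)$. Next consider
\[
g_{k,n}=\left[e^{-k|x|}+\zeta_n\,(1-e^{-k|x|})\right]\rho(x/n),
\]
for $k=1$ if $\beta=2$, and for $k=1,2$ if $\beta=3$. These functions equal $1$ near $0$, so they are smooth. For $x\neq0$ we have $\Gamma e^{-k|x|}=0$ and
\[
\left|\Gamma\left[\zeta_n(1-e^{-k|x|})\right]\right|\le C\left(\zeta_n+|\zeta_n'|+|x\zeta_n''|\right).
\]
So $\|\sqrt a\,\Gamma g_{k,n}\|_2\to0$ by (\ref{log}), while $Jg_{k,n}\to(1,\frac2{k+1},\frac2k)$. This gives a basis when $\beta=3$. When $\beta=2$, the third sequence is $\zeta_n$ itself: (\ref{log}) applies, and $J\zeta_n\to(1,0,0)$.
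\end{proof}

\subsection{The case $\beta=3$}\label{S3}

In this subsection $C$ denotes constants that depend only on $\nu$ and $\psi$. Equation (\ref{sc}) can be written as
\begin{equation}
K_2u_t=\partial_xK_\nu\left(u-\tfrac12u^2-3K_2u\right), \label{ham}
\end{equation}
and a direct computation gives $3K_2\varphi=\varphi-\frac12\varphi^2$. Put
\[
h=u-\varphi,\qquad v=K_2h,\qquad Lh=ah-3v .
\]
The operator $L$ is symmetric. From (\ref{ham}) we obtain
\begin{gather}
v_t=\partial_xK_\nu\left(Lh-\tfrac12h^2\right), \label{v}\\
h_t+\left(\tfrac12h^2-ah\right)_x=f,\qquad f=-3v_x+(4-\nu^2)v_t . \label{h}
\end{gather}
Let $y=4\psi-\psi''$ and $Y(x)=\int_{-\infty}^xy$. Then $K_2y=\psi$, and $Y$ is odd and belongs to $C_c^\infty$. We follow the quantities
\[
m=v(0),\quad G=\|\sqrt a\,\Gamma v\|_2,\quad E=\langle Lh,h\rangle,\quad \ell=(v,\varphi)_\nu,\quad I=(v,Y)_\nu .
\]

\begin{lemma}\label{L2}
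Let $\nu\neq1$. For every $h\in L^2$,
\begin{gather}
E=G^2-12m^2, \label{sq3}\\
\|Lh\|_2+|I|\le C\,(G+|m|+|\ell|). \label{coer}
\end{gather}
\end{lemma}

\begin{proof}
On $x>0$ put $z=v'+2v$. Then $\Gamma v=z'+z$, and $h=4v-v''$ gives $h^2-(\Gamma v)^2=3z^2-3(z^2)'$. Since $a(0)=0$ and $a+a'=1$ on $x>0$,
\begin{equation}
\int_0^\infty a\left[h^2-(\Gamma v)^2\right]=3\int_0^\infty z^2=3\int_0^\infty(4v^2+v'^2)-6m^2 . \label{half}
\end{equation}
Add the reflected identity and use $\langle h,v\rangle=\int(4v^2+v'^2)$. This proves (\ref{sq3}).

For $h=\varphi'$ we have $3v=a\varphi'$, which is odd. So $Lh$, $\Gamma v$, $m$ and $\ell$ vanish. Also $I=(K_2\varphi',Y)_\nu=-(\varphi,\psi)_\nu=0$. Hence neither side of (\ref{coer}) changes when a multiple of $\varphi'$ is added to $h$. As $\langle\varphi',K_2\varphi'\rangle>0$, we may assume $\langle\varphi',v\rangle=0$. Then (\ref{pair}) gives
\[
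\int_0^\infty\varphi v=\int_{-\infty}^0\varphi v=\frac{\ell-2m}{2(\nu^2-1)} .
\]
Let $R=G+|m|+|\ell|$. For some constant $k$,
\[
z(x)=ke^{-x}+\int_1^xe^{s-x}\,\Gamma v(s)\,ds\qquad(x>0).
\]
The integral term has $L^2(1,\infty)$ norm at most $CG$, by Young's inequality. On $(0,1)$ it is bounded by $CG|\log x|^{1/2}$, by the Cauchy--Schwarz inequality. Moreover $\int_0^\infty\varphi z=3\int_0^\infty\varphi v-m$ is bounded by $CR$. Hence $|k|\le CR$ and $\|z\|_{L^2(0,\infty)}\le CR$. By (\ref{half}) and reflection, $\|v\|_{H^1}\le CR$. Finally $\int ah^2=E+3\langle h,v\rangle\le CR^2$. Since $0\le a\le1$, (\ref{coer}) follows.
\end{proof}

The weight $a$ vanishes at the crest, so these quantities do not control a shock located there. For that purpose we use a local $L^p$ norm with $p$ close to $1$. For $1<p\le2$ put
\[
N=\left(\int\varphi|h|^p\right)^{1/p},\qquad Z=N+\|\sqrt a\,h\|_2,\qquad q=\frac p{p+1}>\frac12 .
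\]
Differential inequalities are understood in integrated form.

\begin{lemma}\label{L3}
Let $u$ be an entropy solution with $u_x(0,\cdot)\le2$, and suppose that $|u|\le2$ and $Z\le1$ on $[0,T]$. Then on $[0,T]$, with constants independent of $p$ and $T$,
\begin{gather}
\|h\|_\infty\le CZ^q,\qquad\|h\|_3^3\le CZ^{4q},\qquad\|h^2\|_2\le CZ^{5/4}, \label{int}\\
|\dot\ell|\le C\|h^2\|_2,\qquad\dot I\ge12m-G-C_1\|h^2\|_2,\qquad\dot E\le C\|h\|_3^3, \label{ode}\\
\frac{d}{dt}N^p\le\left(p-1+\|h\|_\infty\right)N^p+CN^{p-1}\left(\|\sqrt a\,h\|_2+\|f\|_2\right). \label{N}
\end{gather}
Here $C_1=1+\|y\|_2$.
\end{lemma}

\begin{proof}
By the Appendix, $h_x\le M$ for some $M\ge1$ that depends only on $\nu$. So $|h|\ge\frac12\|h\|_\infty$ on an interval of length $\|h\|_\infty/(3M)\le1$. Integrate $|h|^p=\varphi|h|^p+a|h|^p$ over this interval and apply H\"older's inequality to the second term. This gives $\|h\|_\infty^{p+1}\le CZ^p$. For $k=3,4$ it follows that
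\[
\int|h|^k\le\|h\|_\infty^{k-p}N^p+\|h\|_\infty^{k-2}\int ah^2\le CZ^{(k+1)q},
\]
which proves (\ref{int}).

By (\ref{v}), $\frac d{dt}(v,g)_\nu=-\langle Lh-\frac12h^2,g'\rangle$ for $g\in H^1$. Since $L\varphi'=0$, we get $\dot\ell=\frac12\langle h^2,\varphi'\rangle$. The polarized form of (\ref{sq3}) gives
\[
\dot I=12m-\int a\,\Gamma\psi\,\Gamma v+\tfrac12\langle h^2,y\rangle .
\]
With Lemma~\ref{L1}, this proves the first two bounds in (\ref{ode}).

The Appendix also shows that, for $\eta(h)=|h|^r$ with $1<r\le2$,
\begin{equation}
\eta_t+\left[\left(\tfrac r{r+1}h-a\right)\eta\right]_x\le(r-1)a'\eta+\eta'(h)f . \label{ent}
\end{equation}
Take $r=2$ and test with $a$. This gives $\frac12\frac d{dt}\int ah^2\le\frac13\int a'h^3+\langle ah,f\rangle$. By (\ref{h}), $\frac12\frac d{dt}\langle h,v\rangle=\langle\frac12h^2-ah,v_x\rangle+\langle f,v\rangle$. Since $\langle ah,v_x\rangle=\langle Lh,v_x\rangle$ and $\partial_xK_\nu$ is skew-symmetric, the quadratic terms cancel and
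\[
\tfrac12\dot E\le\tfrac13\int a'h^3-\tfrac32\langle h^2,v_x\rangle-\tfrac{4-\nu^2}2\langle Lh,\partial_xK_\nu h^2\rangle .
\]
The operators $L$, $\partial_xK_2$ and $\partial_xK_\nu$ are bounded on $L^3$ and $L^{3/2}$. Hence $\dot E\le C\|h\|_3^3$.

Finally take $r=p$ and test (\ref{ent}) with $\varphi$. Since $|\varphi'|=\varphi$ and $|a'|\le1$,
\[
\frac d{dt}N^p\le\left(p-1+\|h\|_\infty\right)N^p+\int\varphi|h|^{p-1}\left(a|h|+p|f|\right).
\]
H\"older's inequality for the finite measure $\varphi\,dx$ gives (\ref{N}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $h(0)=\delta y$, with $\delta$ so small that $u_x(0,\cdot)\le2$. By Lemma~\ref{L1}, (\ref{sq3}) and parity,
\[
m(0)=\delta,\qquad\ell(0)=I(0)=0,\qquad E(0)\le-11\delta^2 .
\]
Put $B(t)=\delta+\int_0^tm$. We shall choose, in this order and independently of $\delta$, a number $\lambda\in(0,1)$, the exponent $p=1+\lambda/4$, a large number $D$ and a small number $\theta\le1/D$. Suppose that on $[0,T]$ we have $B\le\theta$ and
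\begin{equation}
|u|\le2,\qquad m\ge\lambda B,\qquad Z\le DB . \label{boot}
\end{equation}
We show that all three bounds in (\ref{boot}) improve.

{\em Step 1: the nonlinear terms.} Since $\dot B\ge\lambda B$, we have $\int_0^tB^r\le B(t)^r/\lambda$ for $r\ge1$. Insert $Z\le DB$ into (\ref{int}) and integrate the bounds for $\dot\ell$ and $\dot E$:
\[
|\ell|\le C\lambda^{-1}(DB)^{5/4},\qquad E\le-11\delta^2+C\lambda^{-1}(DB)^{4q}.
\]
Here $5/4>1$ and $4q>2$, and $\lambda B\le m$. So if $\theta$ is small in terms of $\lambda$ and $D$, then
\begin{equation}
\|h\|_\infty\le\lambda/4,\qquad C_1\|h^2\|_2\le m,\qquad|\ell|\le m,\qquad E\le m^2-11\delta^2 . \label{small}
\end{equation}
In particular $|u|\le5/4$.

{\em Step 2: growth.} By (\ref{sq3}) and (\ref{small}), $G^2+11\delta^2\le13m^2$. Thus $G\le4m$ and $\delta\le2m$. Now (\ref{coer}) gives $\|Lh\|_2+|I|\le Cm$, and (\ref{ode}) gives $\dot I\ge7m\ge\dot B$. Therefore
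\[
B\le\delta+I\le C_0m ,
\]
where $C_0\geq1$ does not depend on $\lambda$, $D$ or $\theta$. We fix $\lambda=1/(2C_0)$. Then $m\ge2\lambda B$.

{\em Step 3: the crest.} By (\ref{v}), $\|v_t\|_{H^1}\le Cm=C\dot B$. Hence $\|v\|_{H^1}\le CB$, and so $m\le CB$. It follows that
\[
\|f\|_2\le CB,\qquad\int ah^2=E+3\langle h,v\rangle\le CB^2 .
\]
Since $p-1+\|h\|_\infty\le\lambda/2$, inequality (\ref{N}) yields $\frac d{dt}N^p\le(\frac\lambda2D^p+CD^{p-1})B^p$. As $N(0)\le C\delta$, integration gives
\[
N^p\le\left(C+\tfrac12D^p+C\lambda^{-1}D^{p-1}\right)B^p .
\]
Because $2^{-1/p}<3/4$, we can fix $D$ so large that $Z\le\frac34DB$. Then we fix $\theta$ as in Step~1.

{\em Step 4: conclusion.} For large $D$ and small $\delta$, the bounds (\ref{boot}) and $B\le\theta$ hold strictly at $t=0$. The functions $m$, $B$ and $Z$ are continuous, and $\|u\|_\infty$ has no upward jumps by (\ref{kr}) in the Appendix. So (\ref{boot}) holds as long as $B\le\theta$. During that time $B\ge\delta e^{\lambda t}$. Hence $B$ reaches $\theta$ at a time $t_\delta\le\lambda^{-1}\log(\theta/\delta)$, and $m(t_\delta)\ge\lambda\theta$.

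The function $K_2\varphi=(2\varphi-\varphi^2)/6$ is largest at $0$. The kernel of $K_2$ has norm at most $1/4$ in every Lebesgue space. So, for every $x_0$ and every $r\in[1,\infty]$,
\[
\lambda\theta\le m(t_\delta)\le K_2\left[u(t_\delta)-\varphi(\cdot-x_0)\right](0)\le\tfrac14\|u(t_\delta)-\varphi(\cdot-x_0)\|_r .\qedhere
\]
\end{proof}

\subsection{The case $\beta=2$}\label{S2}

Consider the smooth functional on $H^1$
\[
S(u)=\int(1-u)(u^2+u_x^2)\,dx .
\]
Equation (\ref{sc}) says that
\begin{equation}
\frac d{dt}(u,g)_\nu=-\tfrac12S'(u)[g']\qquad\text{for all }g\in C_c^\infty . \label{weak2}
\end{equation}
Expand $(\Gamma u)^2$ and integrate the cross term on each half-line. For every $u\in H^1$ this gives
\begin{equation}
S(u)=\tfrac23+\int(1-u)(\Gamma u)^2-2d^2+\tfrac43d^3,\qquad d=1-u(0). \label{sq2}
\end{equation}
Since $S$ is translation invariant, we deduce that
\begin{equation}
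S(u)\ge\tfrac23=S(\varphi)\qquad\text{whenever }\max u=1 . \label{pass}
\end{equation}
Since $\Gamma\varphi=0$, (\ref{sq2}) and Lemma~\ref{L1} also give
\begin{equation}
S'(\varphi)=0,\qquad S''(\varphi)[\psi,\psi]=2\|\sqrt a\,\Gamma\psi\|_2^2-4\le-2 . \label{neg}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $u_0=\varphi-\delta\psi$ with $\delta>0$ small. Then $\max u_0<1$, because $\psi>0$ near $0$. By (\ref{neg}), $\Delta:=\frac23-S(u_0)>0$. The function $d(t)=1-\sup_xu(t,x)$ is continuous. Suppose that $d(t)<\varepsilon$ for all $t\ge0$, where $\varepsilon\in(0,\frac12)$ will be chosen independently of $\delta$. We derive a contradiction.

{\em Step 1: the solution stays below height $1$.} By the Appendix, $S(u(t))\le S(u_0)$ for almost every $t$, as long as $d>0$. For such $t$, translate a maximum point of $u(t)$ to the origin. Then $1-u\geq d$, and (\ref{sq2}) gives
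\[
\Delta+d\,\|\Gamma u\|_2^2\le2d^2 .
\]
By continuity, $d\ge\sqrt{\Delta/2}$ for all time. The function $u-(1-d)\varphi$ vanishes at the origin, so
\[
\|u-(1-d)\varphi\|_{H^1}^2=\|\Gamma u\|_2^2\le2d .
\]
Thus $u(t)$ is within $3\sqrt\varepsilon$ of a translate of $\varphi$ in $H^1$. By weak continuity in time, this holds for all $t\geq0$.

{\em Step 2: a bounded functional.} Fix an odd $\chi\in C_c^\infty$ with $(\varphi,\chi')_\nu=1$. Note that $(\varphi,\chi)_\nu=0$, and that $g\mapsto(g,\chi)_\nu$ is continuous on $L^2$. For small $\varepsilon$, the implicit function theorem gives a shift $x_0(t)$ such that $\tilde u=u(t,\cdot+x_0(t))$ satisfies $(\tilde u,\chi)_\nu=0$. Moreover $\|\tilde u-\varphi\|_{H^1}$ is bounded by a quantity that depends only on $\varepsilon$ and tends to $0$ with it. The shift is locally Lipschitz, because $t\mapsto u(t)$ is locally Lipschitz in $L^2$.

Let $\Psi(x)=\int_{-\infty}^x\psi$, which belongs to $C_c^\infty$. The function $I(t)=(\tilde u,\Psi)_\nu$ is bounded. By (\ref{weak2}), for almost every $t$,
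\[
0=-\tfrac12S'(\tilde u)[\chi']-\dot x_0\,(\tilde u,\chi')_\nu,\qquad
\dot I=-\tfrac12S'(\tilde u)[\psi]-\dot x_0\,(\tilde u,\psi)_\nu .
\]
Eliminating $\dot x_0$, we find
\[
\dot I=-\tfrac12S'(\tilde u)[b],\qquad b=\psi-\frac{(\tilde u,\psi)_\nu}{(\tilde u,\chi')_\nu}\,\chi' .
\]
Since $(\varphi,\psi)_\nu=0$, the function $b$ is close to $\psi$ in $H^1$ when $\varepsilon$ is small.

{\em Step 3: $I$ decreases at a fixed rate.} By (\ref{neg}) there is $\tau_0>0$ such that $S''(\varphi+\tau\psi)[\psi,\psi]\le-1$ for $0\le\tau\le\tau_0$. Choose $\varepsilon$ so small that $\tau\mapsto S(\tilde u+\tau b)$ is concave on $[0,\tau_0]$ and $(\tilde u+\tau_0b)(0)>1$. Since $\max\tilde u<1$, there is $\tau\in(0,\tau_0)$ with $\max(\tilde u+\tau b)=1$. By (\ref{pass}) and concavity, for almost every $t$,
\[
\tfrac23\le S(\tilde u+\tau b)\le S(\tilde u)+\tau S'(\tilde u)[b]\le\tfrac23-\Delta+\tau S'(\tilde u)[b].
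\]
Hence $\dot I\le-\Delta/(2\tau_0)$ for almost every $t\geq0$. This contradicts the boundedness of $I$.
\end{proof}

The proof uses only that $\max u_0<1$ and $S(u_0)<\frac23$. The instability therefore holds for an open set of data in $H^1$, which contains smooth functions arbitrarily close to $\varphi$.

\section{Concluding remarks}

Equation (\ref{eq}) does have peaked solitary waves with $\omega\ne0$, but only under the conditions of Theorem~\ref{T1}, and the height of each corner equals the wave speed. The profiles of free amplitude in \cite{Liao} are not weak solutions.

For $\beta=2$ and $\beta=3$, every peaked solitary wave with $\omega\neq0$ is orbitally unstable. This includes the FW wave (\ref{fw}). For $\beta=2$, Theorems~\ref{T1} and~\ref{T3} together with \cite{CS,GLW} give a complete answer: a peaked solitary wave is orbitally stable in $H^1$ if and only if $\omega=0$, that is, if and only if it is a CH peakon. For $\beta=3$, the stability theorems \cite{LL,CQ} at $\omega=0$ assume a sign condition on $u-u_{xx}$, which we have not imposed on our perturbations.

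The instability proofs rely on the Hamiltonian forms (\ref{ham}) and (\ref{weak2}). We have not determined the stability of the peaked waves with $\omega\ne0$ for other values of $\beta$.

\begin{center}
{\bf Appendix\\[2mm] Weak solutions after wave breaking}
\end{center}

Below, $g_n$ denotes the convolution in $x$ of $g$ with a standard nonnegative mollifier supported in $[-1/n,1/n]$.

\medskip
\noindent{\bf Entropy solutions ($\beta=3$).} An entropy solution is a function $u\in C([0,\infty);L^1)$, bounded on bounded time intervals, that solves $u_t+(\frac12u^2-u)_x=F$ in the sense of Kruzhkov \cite{Kr}, with $F=-P_x$. For the DP equation this notion was studied in \cite{CK}.

We use the classical theory of this scalar law. Let $u_0\in L^1\cap L^\infty$, and let $F$ be a given source that is bounded in $L^1\cap W^{1,\infty}$ on $[0,T]$. Then there is a unique entropy solution. For $t_0\le t$, and for a second solution $\bar u$ with the same datum and source $\bar F$,
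\begin{equation}
\|u(t)\|_\infty\le\|u(t_0)\|_\infty+\int_{t_0}^t\|F\|_\infty,\qquad
\|u(t)-\bar u(t)\|_1\le\int_0^t\|F-\bar F\|_1 . \label{kr}
\end{equation}
Oleinik's one-sided bound also holds: if $M_0>0$, $u_0'\le M_0$ and $F_x\le M_0^2$, then $u_x\le M_0$. It follows from the maximum principle for the derivative of the viscous approximations.

On bounded subsets of $L^\infty$, the map $u\mapsto P_x$ is bounded into $W^{1,\infty}$ and Lipschitz for the $L^1$ norm. By (\ref{kr}) and the contraction principle, (\ref{sc}) has a unique entropy solution for a time that depends only on $\|u_0\|_\infty$. By (\ref{ham}), $-P_x=-3\partial_xK_2u+(4-\nu^2)K_2u_t$. The entropy inequality $\frac d{dt}\|u\|_2^2\le-2\langle u,P_x\rangle$ therefore shows that
\[
\|u\|_2^2+(\nu^2-4)\langle u,K_2u\rangle
\]
does not increase. This quadratic form has symbol $(\nu^2+k^2)/(4+k^2)$, so $\|u\|_2$ stays bounded. Then $\|P_x\|_\infty\le C(\|u\|_2+\|u\|_2^2)$ stays bounded, and the solution is global by (\ref{kr}).

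If $|u|\le2$ on $[0,T]$, then $|P_{xx}|$ is bounded there by a constant that depends only on $\nu$. If also $u_0'\le2$, Oleinik's bound gives $h_x\le M$, with $M$ depending only on $\nu$.

To derive (\ref{ent}), mollify (\ref{h}):
\[
\partial_th_n+\left(\tfrac12h_n^2-ah_n\right)_x=f_n+\left[(ah)_n-ah_n\right]_x-\tfrac12\partial_xR_n,\qquad R_n=(h^2)_n-h_n^2\ge0 .
\]
The commutator term tends to $0$ in $L^1$ by Friedrichs' lemma, since $a$ is Lipschitz. Also $R_n\to0$ in $L^1$. Multiply by $\eta'(h_n)$, with $\eta$ smooth and convex, and use
\[
-\eta'(h_n)\,\partial_xR_n\le-\partial_x\left[\eta'(h_n)R_n\right]+M\eta''(h_n)R_n .
\]
In the limit we obtain
\[
\eta(h)_t+\left[\int_0^hs\eta'(s)\,ds-a\eta(h)\right]_x\le a'\left[h\eta'(h)-\eta(h)\right]+\eta'(h)f .
\]
Approximating $|h|^r$ locally in $C^1$ by smooth convex functions gives (\ref{ent}).

\medskip
\noindent{\bf Admissible solutions ($\beta=2$).} Put $W(u)=(\nu^2-1)u+\frac{3-\nu^2}2u^2$, so that $\nu^2P-P_{xx}=W(u)+\frac12u_x^2$. A weak solution $u\in L^\infty_{\rm loc}([0,\infty);H^1)\cap C([0,\infty);L^2)$ of (\ref{sc}) is admissible if
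\begin{equation}
(u_x^2)_t+\left[(u-1)u_x^2\right]_x\le2\left[W(u)-\nu^2P\right]u_x \label{adm}
\end{equation}
in the sense of distributions, with initial value $u_0'^2$. Smooth solutions satisfy (\ref{adm}) with equality. So do the global conservative solutions of Holden and Raynaud \cite{HR}, which exist for every datum in $H^1$. In their notation, (\ref{eq}) with $\beta=2$ is the case $f(u)=u^2/2$, $g(u)=2\omega u+(\alpha-1)u^2/2$.

By (\ref{sc}), an admissible solution is locally Lipschitz in time with values in $L^2$. It is therefore continuous in $L^\infty$ and weakly continuous in $H^1$.

Suppose that $u\le1$ on $[0,T]$. We show that $S(u(t))\le S(u_0)$ for almost every $t\le T$. Test (\ref{adm}) with $1-u_n\ge0$. We have
\[
\partial_tu_n+(u-1)\partial_xu_n=-(P_x)_n+\left[u\,\partial_xu_n-(uu_x)_n\right].
\]
By the Cauchy--Schwarz inequality, the bracket is bounded in absolute value by $C\int_{|s-x|\le1/n}u_x^2\,ds$. It is thus uniformly bounded and tends to $0$ pointwise. Dominated convergence gives, in integrated form,
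\[
\frac d{dt}\int(1-u)u_x^2\le\int P_xu_x^2+2\int(1-u)\left[W(u)-\nu^2P\right]u_x=\int P_x\left[u_x^2+\nu^2(2u-u^2)\right].
\]
By (\ref{sc}), $\frac d{dt}\int(1-u)u^2=-\int P_x(2u-3u^2)$. The two right-hand sides add up to
\[
\int P_x\left[u_x^2+2W(u)\right]=2\int P_x(\nu^2P-P_{xx})=0,
\]
which proves the claim.

\end{document}
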